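\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}

\title[A short proof of uniqueness for conical shrinkers]
{A short proof of uniqueness for asymptotically conical shrinkers of the $r$-mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alencar, Batista and Silva Neto proved that two shrinking ends of the
$r$-mean curvature flow that are smoothly asymptotic to the same circular
cone coincide outside a compact set. Their proof is a reduction to
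Bernstein's theorem on almost eigenfunctions of drift Laplacians. We give a
short, self-contained proof, based on one monotone integral over the link of
the cone. The proof uses no symmetry. It applies to every strictly
$r$-admissible regular cone, which answers a question of the same authors.
For $r=1$ it is an elementary proof of Wang's uniqueness theorem at infinity.
\end{abstract}

\maketitle

\section{Introduction}

Let $S_r$ be the $r$th elementary symmetric function of $n$ variables. A
hypersurface of $\R^{n+1}$ with position vector $X$, unit normal $N$ and
shape operator $A=-dN$ is a \emph{shrinker} of the $r$-mean curvature flow if
\begin{equation}\label{eq:shrinker}
S_r(A)=c\ip{X}{N}
\end{equation}
for a constant $c<0$. Here $S_r$ is evaluated on the eigenvalues of $A$.

A \emph{regular cone} is a set $\cC=\{\rho\theta:\rho>0,\ \theta\in\Gamma\}$,
where the link $\Gamma\subset\Sph^n$ is a smooth closed embedded hypersurface
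with unit normal $\nu$. Let $k_1,\dots,k_{n-1}$ be the eigenvalues of $-d\nu$.
Along $\Gamma$ the principal curvatures of $\cC$ are then
$k=(0,k_1,\dots,k_{n-1})$. As in \cite{ABS}, an end is \emph{smoothly
asymptotic to $\cC$ with multiplicity one} if, outside a compact set, it is a
normal graph
\begin{equation}\label{eq:graph}
X=\rho\theta+f(\rho,\theta)\nu(\theta)\quad(\rho\ge\rho_0),
\qquad |\nabla_{\cC}^jf|=o(\rho^{1-j})\quad\text{for all }j\ge0.
\end{equation}
Such an end is always oriented by the normal that converges to $\nu$.

\begin{theorem}\label{thm:main}
Let $1\le r\le n-1$ and $c<0$. Let $\cC$ be a regular cone such that
\begin{equation}\label{eq:elliptic}
\partial_iS_r(k)>0\quad\text{on }\Gamma,\qquad i=0,\dots,n-1.
\end{equation}
Then any two ends that satisfy \eqref{eq:shrinker} and are smoothly
asymptotic to $\cC$ with multiplicity one coincide outside a compact set.
\end{theorem}

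Condition \eqref{eq:elliptic} holds in each of the following cases.

\smallskip
(a) \emph{Circular cones.} The cone of slope $\sigma>0$ has
\[
\theta=\frac{(1,\sigma\omega)}{\sqrt{1+\sigma^2}},\qquad
\nu=\frac{(\sigma,-\omega)}{\sqrt{1+\sigma^2}},\qquad\omega\in\Sph^{n-1},
\]
so $k_1=\dots=k_{n-1}=1/\sigma$. Thus $\partial_iS_r(k)$ equals
$\binom{n-1}{r-1}\sigma^{1-r}$ for $i=0$ and $\binom{n-2}{r-1}\sigma^{1-r}$
for $i\ge1$. Both numbers are positive because $r\le n-1$. This case of
Theorem~\ref{thm:main} is exactly the main theorem of Alencar, Batista and
Silva Neto \cite[Theorem~1]{ABS}.

\smallskip
(b) \emph{Strictly $r$-admissible cones}, that is, cones with
$S_1(k),\dots,S_r(k)>0$ on $\Gamma$. Here \eqref{eq:elliptic} is the
classical fact that all first partial derivatives of $S_r$ are positive on the
G{\aa}rding cone $\{S_1>0,\dots,S_r>0\}$; see \cite{CNS}.

\smallskip
(c) \emph{All regular cones when $r=1$}, since $\partial_iS_1=1$.

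\subsection*{Previous results}
Case (c) is due to Wang \cite{Wang}, who used parabolic Carleman estimates in
the manner of Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS}. Bernstein
\cite{Bernstein} gave an elliptic proof. It rests on a theorem describing the
asymptotics of almost eigenfunctions of drift Laplacians on weakly conical
ends, which he proved with weighted frequency functions. Khan \cite{Khan}
extended Bernstein's method to higher codimension, and Liu \cite{Liu} extended
Wang's method to products of a regular cone with a Euclidean space. For
nonlinear speeds of degree one, Guo \cite{Guo} proved uniqueness by Carleman
estimates, under a smallness condition on the speed and the cone.

For $r\ge2$ the only earlier result we know is that of \cite{ABS}. It covers
case (a), and case (b) when the link has constant principal curvatures
\cite[Proposition~7.6]{ABS}. The proof first shows that the difference of two
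ends decays faster than every power of $\rho$. It then expands the
coefficients of the linearized equation beyond leading order, changes the
radial variable, builds an auxiliary weakly conical metric, and removes a
residual drift by conjugation. Finally it invokes Bernstein's theorem
\cite[Theorem~1.2]{Bernstein}, which supplies the unique continuation.

\subsection*{What is new}
We replace both Bernstein's theorem and the reduction to it by a direct
argument. Its core is Lemma~\ref{lem:vanishing}, whose proof consists of
differentiating one integral over $\Gamma$ and integrating by parts once. It
needs no frequency function, no cutoff function and no result from elliptic or
parabolic theory. From the linearized equation we have to compute only the
limit of the second-order coefficients. The proof of Theorem~\ref{thm:main}
below relies on no cited result.

The lemma allows the leading drift to depend on the point of $\Gamma$. This
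dependence is the obstacle to general cones identified in
\cite[Remark~7.8]{ABS}. We therefore obtain case (b) in full, which answers
\cite[Open question~9.5]{ABS} affirmatively.

Our monotone quantity is modelled on the one in Kato's proof of the absence of
positive eigenvalues of Schr\"odinger operators \cite{Kato}; see also
\cite[Section~XIII.13]{RS}. Making the weight slightly convex is a standard
device from Carleman estimates \cite[Section~17.2]{Hormander}. Bernstein
remarked, after \cite[Theorem~1.2]{Bernstein}, that more classical methods
might apply to his theorem. The decay iteration in Step~2 of
Section~\ref{sec:proof} is that of \cite[Lemma~7.1]{ABS}, and we prove it
again here.

\subsection*{Notation}
We work on a half-cylinder $[t_0,\infty)\times\Gamma$ with the product metric,
and we increase $t_0\ge1$ whenever convenient. Its covariant derivative is
$D$. The symbols $\nabla$, $\Div$ and $\int_\Gamma$ refer to the slices
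$\{t\}\times\Gamma$, with the fixed metric of $\Gamma$. For a smooth function
or tensor $y$, we write $y=O_\infty(e^{-mt})$ if $|D^jy|\le C_je^{-mt}$ for
every $j\ge0$.

\section{A vanishing lemma}

The model for the operator in the lemma is
$\partial_t^2+\Delta_\Gamma-b(\theta)e^{qt}\partial_t$ with $b>0$.

\begin{lemma}\label{lem:vanishing}
Let $\Gamma$ be a closed Riemannian manifold and let $q>0$. On
$[t_0,\infty)\times\Gamma$ consider an operator with smooth coefficients
\[
Lw=Z^2w+\Div(B\nabla w)-\beta Zw,\qquad Z=\partial_t+Y,
\]
where $Y$ is a vector field tangent to the slices, $B$ is a $t$-dependent
symmetric endomorphism of $T\Gamma$, and $\beta$ is a function. Assume that
\begin{equation}\label{eq:hyp}
Y=O_\infty(e^{-qt}),\qquad B=\bar B+O_\infty(e^{-qt}),\qquad
C^{-1}e^{qt}\le\beta\le Ce^{qt},\qquad Z\beta\ge0,
\end{equation}
where $\bar B$ is positive definite and independent of $t$. If
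\[
|Lw|\le C(|w|+|Dw|)\qquad\text{and}\qquad
w=O_\infty(e^{-mt})\ \text{ for every }m,
\]
then $w=0$ for all sufficiently large $t$.
\end{lemma}

\begin{proof}
We may assume that $B\ge\bar B/2$. For a parameter $\tau\ge e^2$ put
\[
p(t)=\tau e^{-2/t},\qquad \varphi(t)=\int_{t_0}^tp(s)\,ds,\qquad
v=e^{\varphi}w,\qquad V=p^2+p\beta .
\]
Then $1\le p\le\tau$ and $p'=2t^{-2}p$. \emph{All constants below, including
those implicit in $O(\cdot)$, are independent of $\tau$.}

Since $e^\varphi Zw=(Z-p)v$ and $e^\varphi Z^2w=(Z-p)^2v$, we have
\begin{equation}\label{eq:v}
Z^2v+\Div(B\nabla v)+Vv=(2p+\beta)Zv+R,\qquad R:=e^\varphi Lw+p'v.
\end{equation}
Define three functions of $t$:
\[
P=\int_\Gamma\bigl((Zv)^2+Vv^2\bigr),\qquad
G=\int_\Gamma\ip{B\nabla v}{\nabla v},\qquad E=P-G.
\]
The bound on $Lw$ gives $|R|\le C(p|v|+|Zv|+|\nabla v|)$. As $V\ge p^2$, it
follows that
\begin{equation}\label{eq:R}
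\int_\Gamma R^2\le C(P+G).
\end{equation}

We now differentiate $E$. For any smooth function $\psi$, the divergence
theorem gives $\frac{d}{dt}\int_\Gamma\psi=\int_\Gamma(Z\psi+\psi\Div Y)$.
The product rule gives
\[
Z\ip{B\nabla v}{\nabla v}=2\ip{B\nabla v}{\nabla(Zv)}
+\ip{(D_ZB)\nabla v}{\nabla v}-2\ip{\nabla_{B\nabla v}Y}{\nabla v}.
\]
By \eqref{eq:hyp}, both $\nabla Y$ and $D_ZB=\partial_tB+\nabla_YB$ are
$O(e^{-qt})$. Hence, integrating by parts on $\Gamma$ in the second line,
\begin{align*}
P'&=\int_\Gamma\bigl(2(Zv)(Z^2v+Vv)+(ZV)v^2\bigr)+O(e^{-qt})P,\\
G'&=-\int_\Gamma2(Zv)\Div(B\nabla v)+O(e^{-qt})G.
\end{align*}
Subtracting and using \eqref{eq:v}, we obtain
\[
E'\ge\int_\Gamma\Bigl(4p(Zv)^2+(ZV)v^2+2\beta(Zv)^2+2R\,Zv\Bigr)
-Ce^{-qt}(P+G).
\]
In the integrand,
\[
4p\ge\frac2{t^2},\qquad
ZV=p'(2p+\beta)+pZ\beta\ge\frac{2}{t^2}V,\qquad
2\beta(Zv)^2+2R\,Zv\ge-\frac{R^2}{2\beta}.
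\]
With \eqref{eq:R} and $\beta^{-1}\le Ce^{-qt}$, this gives
\[
E'\ge2t^{-2}P-C_*e^{-qt}(P+G)
\]
for a constant $C_*$. Choose $T\ge t_0$, independent of $\tau$, such that
$C_*e^{-qt}\le t^{-2}$ for $t\ge T$. Then
\[
E'\ge t^{-2}(P-G)=t^{-2}E\qquad(t\ge T).
\]
In other words, $e^{1/t}E$ is nondecreasing on $[T,\infty)$.

For fixed $\tau$, the functions $e^\varphi$ and $V$ grow at most
exponentially, while $w$ and $Dw$ decay faster than every exponential. So
$E(t)\to0$ as $t\to\infty$, and therefore $E\le0$ on $[T,\infty)$. In
particular $p^2\int_\Gamma v^2\le P\le G$ there. Dividing by
$e^{2\varphi(t)}$, we find that on every slice with $t\ge T$,
\[
\tau^2e^{-4/t}\int_\Gamma w^2\le\int_\Gamma\ip{B\nabla w}{\nabla w}.
\]
Letting $\tau\to\infty$ shows that $w=0$ on that slice.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We use an orthonormal frame $e_0=\partial_t,e_1,\dots,e_{n-1}$ on the
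cylinder, and write $u_i$, $u_{ij}$ for the components of $Du$, $D^2u$. Latin
frame indices run from $0$ to $n-1$ and Greek ones from $1$ to $n-1$.

\subsection*{Step 1. The equation on the cylinder}
Put $t=\log\rho$, $u=f/\rho$ and $q=r+1$. Then \eqref{eq:graph} says that
\[
X=e^t(\theta+u\nu),\qquad
\sup_\Gamma|D^ju|\to0\ \text{ as }t\to\infty,\ \text{ for every }j\ge0.
\]
We have
\[
e^{-t}X_t=\theta+(u+u_t)\nu,\qquad
e^{-t}X_\alpha=\theta_\alpha+u\nu_\alpha+u_\alpha\nu.
\]
Thus, for small $(u,Du)$, the normal $N$ and the rescaled metric
$g_{ij}=e^{-2t}\ip{X_i}{X_j}$ are smooth functions of $(\theta,u,Du)$ alone.
Differentiating once more, the rescaled second fundamental form is
\[
h_{ij}=e^{-t}\ip{X_{ij}}{N}
=\ip{\nu}{N}u_{ij}+\bigl(\text{a smooth function of }(\theta,u,Du)\bigr).
\]
The shape operator is $A=e^{-t}g^{-1}h$. Since $X_t=X+e^tu_t\nu$ is tangent to
the end, $\ip XN=-e^tu_t\ip\nu N$. So \eqref{eq:shrinker} becomes
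\begin{equation}\label{eq:u}
e^{qt}u_t=Q(\theta,u,Du,D^2u),\qquad
Q:=\frac{S_r(g^{-1}h)}{|c|\ip\nu N}.
\end{equation}
The function $Q$ is smooth for small $(u,Du,D^2u)$ and has no explicit
dependence on $t$.

Let $\bar a^{ij}(\theta)=\frac{\partial Q}{\partial u_{ij}}(\theta,0,0,0)$, a
smooth symmetric tensor. To compute it at a point, take the $e_\alpha$ to be
principal directions of $\Gamma$ there. When $u=0$ and $Du=0$ we have $N=\nu$,
$g=I$ and $h=K+D^2u$, where $K=\diag(0,k_1,\dots,k_{n-1})$. Now $S_r$ of a
matrix is the sum of its principal $r\times r$ minors, so its differential at
the diagonal matrix $K$ is $M\mapsto\sum_i\partial_iS_r(k)M_{ii}$. Hence
$\bar a=|c|^{-1}\diag(\partial_iS_r(k))$, and by \eqref{eq:elliptic},
\begin{equation}\label{eq:abar}
\bar a\text{ is positive definite},\qquad \bar a^{0\alpha}=0.
\end{equation}
Nothing more about $Q$ will be used.

\subsection*{Step 2. Decay}
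Let $y$ be a smooth function that tends to zero uniformly as $t\to\infty$,
together with each of its derivatives. Then
$D^jy(t,\cdot)=-\int_t^\infty D^jy_t(s,\cdot)\,ds$. So for $m\ge0$,
\begin{equation}\label{eq:gain}
e^{qt}y_t=O_\infty(e^{-mt})\quad\Longrightarrow\quad
y=O_\infty(e^{-(m+q)t}).
\end{equation}

Let $u$ and $\tilde u$ describe the two ends. For each of them the right side
of \eqref{eq:u} is $O_\infty(1)$. By \eqref{eq:gain}, both $u$ and $\tilde u$
are $O_\infty(e^{-qt})$.

Put $w=\tilde u-u$. Subtracting the two equations gives
\begin{equation}\label{eq:w}
e^{qt}w_t=a^{ij}w_{ij}+b^iw_i+\eta w,
\end{equation}
where $a$, $b$, $\eta$ are the averages over $s\in[0,1]$ of the partial
derivatives of $Q$ with respect to $D^2u$, $Du$, $u$, evaluated at $u+sw$.
Since $Q$ is smooth and $u+sw=O_\infty(e^{-qt})$ uniformly in $s$,
\begin{equation}\label{eq:coeff}
a=\bar a+O_\infty(e^{-qt}),\qquad b=O_\infty(1),\qquad\eta=O_\infty(1).
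\end{equation}
If $w=O_\infty(e^{-mt})$, then so is the right side of \eqref{eq:w}, and
\eqref{eq:gain} gives $w=O_\infty(e^{-(m+q)t})$. By induction,
\begin{equation}\label{eq:flat}
w=O_\infty(e^{-mt})\qquad\text{for every }m.
\end{equation}

\subsection*{Step 3. Completing the square}
By \eqref{eq:abar} and \eqref{eq:coeff}, $a^{00}$ lies between two positive
constants for large $t$. Set
\[
Y^\alpha=\frac{a^{0\alpha}}{a^{00}},\qquad Z=\partial_t+Y,\qquad
B^{\alpha\gamma}=\frac{a^{\alpha\gamma}}{a^{00}}-Y^\alpha Y^\gamma,\qquad
\beta=\frac{e^{qt}}{a^{00}},
\]
and let $L$ be the corresponding operator of Lemma~\ref{lem:vanishing}. The
first three conditions in \eqref{eq:hyp} follow from \eqref{eq:abar} and
\eqref{eq:coeff}, with
$\bar B^{\alpha\gamma}=\bar a^{\alpha\gamma}/\bar a^{00}$. For the fourth,
note that $Za^{00}=\partial_ta^{00}+Ya^{00}=O(e^{-qt})$. Hence
$Z\beta=\beta\,(q+O(e^{-qt}))>0$ for large $t$.

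By construction,
\[
\frac{a^{ij}w_{ij}}{a^{00}}
=D^2w(Z,Z)+B^{\alpha\gamma}w_{\alpha\gamma}
=Z^2w+\Div(B\nabla w)-\ip{D_ZZ+\Div B}{Dw}.
\]
Dividing \eqref{eq:w} by $a^{00}$ and writing $w_t=Zw-Yw$, we get
\[
Lw=\ip{D_ZZ+\Div B-\beta Y}{Dw}-\frac{b^iw_i+\eta w}{a^{00}}.
\]
All coefficients on the right are bounded; in particular $\beta Y$ is bounded
because $Y=O(e^{-qt})$. Thus $|Lw|\le C(|w|+|Dw|)$. By \eqref{eq:flat} and
Lemma~\ref{lem:vanishing}, $w=0$ for all large $t$. So the two ends coincide
outside a compact set. \qed

\begin{remark}[Other speeds]
Let $F$ be a smooth function on an open cone of symmetric $n\times n$
matrices. Assume that $F$ and its domain are invariant under orthogonal
conjugation, and that $F$ is positively homogeneous of some real degree $r>0$.
Assume also that at every point of $\Gamma$ the matrix $K$ lies in the domain
and the gradient $F'(K)$ is positive definite. Then the conclusion of
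Theorem~\ref{thm:main} holds for the equation $F(A)=c\ip XN$, $c<0$.

Indeed, \eqref{eq:u} holds with $F(g^{-1/2}hg^{-1/2})$ in place of
$S_r(g^{-1}h)$, and $\bar a=|c|^{-1}F'(K)$. Conjugation by
$\diag(-1,1,\dots,1)$ fixes $K$, so it fixes $F'(K)$, and hence
$\bar a^{0\alpha}=0$. This proves \eqref{eq:abar}, and Steps~2 and~3 are
unchanged. In particular, for smooth speeds and smooth convergence to the cone,
uniqueness at infinity holds without the smallness condition of \cite{Guo}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABS}
H.~Alencar, M.~Batista and G.~Silva Neto,
\emph{Asymptotically conical shrinking ends of the $r$-mean curvature flow:
rotational construction and uniqueness}, arXiv:2610.14227 (2026).

\bibitem{Bernstein}
J.~Bernstein,
\emph{Asymptotic structure of almost eigenfunctions of drift Laplacians on
conical ends}, Amer. J. Math. \textbf{142} (2020), 1897--1929;
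arXiv:1708.07085.

\bibitem{CNS}
L.~Caffarelli, L.~Nirenberg and J.~Spruck,
\emph{The Dirichlet problem for nonlinear second order elliptic equations,
III: Functions of the eigenvalues of the Hessian},
Acta Math. \textbf{155} (1985), 261--301.

\bibitem{ESS}
L.~Escauriaza, G.~Seregin and V.~\v{S}ver\'ak,
\emph{Backward uniqueness for parabolic equations},
Arch. Ration. Mech. Anal. \textbf{169} (2003), 147--157.

\bibitem{Guo}
S.-H.~Guo,
\emph{Uniqueness of self-shrinkers to the degree-one curvature flow with a
tangent cone at infinity}, arXiv:1604.08577.

\bibitem{Hormander}
L.~H\"ormander,
\emph{The Analysis of Linear Partial Differential Operators III},
Springer, 1985.

\bibitem{Kato}
T.~Kato,
\emph{Growth properties of solutions of the reduced wave equation with a
variable coefficient}, Comm. Pure Appl. Math. \textbf{12} (1959), 403--425.

\bibitem{Khan}
I.~Khan,
\emph{Uniqueness of asymptotically conical higher codimension self-shrinkers
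and self-expanders}, arXiv:2005.07611.

\bibitem{Liu}
Y.~Liu,
\emph{Uniqueness of self-shrinking ends asymptotic to a cylindrical cone},
arXiv:2611.02303 (2026).

\bibitem{RS}
M.~Reed and B.~Simon,
\emph{Methods of Modern Mathematical Physics IV: Analysis of Operators},
Academic Press, 1978.

\bibitem{Wang}
L.~Wang,
\emph{Uniqueness of self-similar shrinkers with asymptotically conical ends},
J. Amer. Math. Soc. \textbf{27} (2014), 613--638.

\end{thebibliography}

\end{document}
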